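# A one-page proof of Henk's theorem on free planes in lattice sphere packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henk proved that, for large $n$, every lattice packing of balls in $\mathbb R^n$ is avoided by an affine plane of dimension at least $n/\log_2 n$. His proof uses covering minima, lattice duality, Rankin's constants and the Kabatiansky–Levenshtein bound. We give a one-page proof that needs only linear algebra and calculus. It works for all $n\ge 512$, and it shows that the plane can be taken parallel to the span of the shortest linearly independent lattice vectors.

## 1. Introduction

Let $B$ be the closed unit ball in $\mathbb R^n$. A full-rank lattice $\Lambda\subset\mathbb R^n$ is a *packing lattice* if all its nonzero vectors have length at least $2$. After scaling and translation, every lattice sphere packing has the form $\Lambda+B$ for such a $\Lambda$. An affine subspace is a *free plane* if it meets the interior of none of the balls.

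### Known results

Heppes [Hep] found a free line in every lattice packing in $\mathbb R^3$, and Ryshkov and Horváth [RH] did so in every dimension $n\ge3$. Henk, Ziegler and Zong [HZZ] found free planes of dimension $4$ for large $n$. They also showed that some packings have no free plane of dimension greater than $cn$, for an absolute constant $c<1$. See [Z] for a survey. The best published lower bound that I know of is the following.

> **Henk's theorem** [H, Theorem 1.1]. For all large $n$, every lattice packing of $n$-dimensional balls has a free plane of dimension at least $n/\log_2 n$.

To my knowledge, the original proof is the only one in the literature. It combines:

1. the Kannan–Lovász description of covering minima by projections [KL];
2. the duality between sections and projections of lattices;
3. Rankin's generalised Hermite constants [R], estimated through Rankin's duality and recursive inequality and a bound on Hermite's constant;
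4. a monotonicity estimate for the Gamma function;
5. the Kabatiansky–Levenshtein bound on the density of sphere packings [KaL].

The last ingredient is a deep theorem, resting on linear programming bounds for spherical codes and on the asymptotics of zeros of orthogonal polynomials.

### What is new

We prove Henk's theorem without any of these five ingredients, and in a more explicit form.

Choose vectors $v_1,\dots,v_n\in\Lambda$ greedily. Put $L_0=\{0\}$, let $v_j$ be a shortest vector of $\Lambda$ outside $L_{j-1}$, and put $L_j=\operatorname{span}(v_1,\dots,v_j)$.

> **Theorem.** Let $n\ge512$, let $\Lambda\subset\mathbb R^n$ be a packing lattice, and let $k$ be the least even integer with $k\ge n/\log_2 n$. Then some translate of the $k$-dimensional subspace $L_k$ is disjoint from $\Lambda+B$.
>
> More precisely, let $x$ be uniformly distributed in a fundamental parallelepiped of $\Lambda$, and let $p$ be the probability that $x+L_k$ meets $\Lambda+B$. Then
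> $$p<n^2(2/\pi)^{k/2}<1 .$$

In particular, $p\to0$ as $n\to\infty$, uniformly in $\Lambda$.

The simplification comes from one observation: *contracting the lattice, while keeping the balls fixed in size, can only make free planes harder to find.* One explicit contraction leaves the balls non-overlapping and produces a $k$-dimensional lattice parallelepiped of volume at most $2^k$. This replaces the whole recursion for Rankin's constants. The resulting estimate is good enough that Blichfeldt's elementary density bound finishes the proof.

The individual tools are classical. The contraction is the one from Minkowski's proof of his second theorem for balls (see [C, Chapter VIII]). Step 3 is Blichfeldt's argument [B]. Both are proved in full below. Finding a free plane by comparing volumes is also the strategy of [H], following [KL].

## 2. The proof

Write $\kappa_m$ for the volume of the $m$-dimensional unit ball, and recall that $\kappa_{m-2}/\kappa_m=m/(2\pi)$. If $F$ is a fundamental parallelepiped of a lattice $\Gamma$, then $\operatorname{vol}F=\det\Gamma$. Since the translates of $F$ by $\Gamma$ tile space, every measurable $g\ge0$ satisfies
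$$\int_F\ \sum_{w\in\Gamma}g(x+w)\,dx=\int_{\mathbb R^n}g. \tag{1}$$

**Step 1. Contract the lattice.** Put $L=L_k$ and $\ell_j=|v_j|$, so that $2\le\ell_1\le\dots\le\ell_n$. Choose an orthonormal basis $e_1,\dots,e_n$ with $\operatorname{span}(e_1,\dots,e_j)=L_j$ for all $j$. Define a linear map $T$ and a lattice $\Gamma$ by
$$Te_j=\frac{2}{\ell_j}\,e_j,\qquad \Gamma=T\Lambda .$$
Then $TB\subseteq B$ and $TL=L$. Moreover:

**(a)** *$\Gamma$ is a packing lattice.* A nonzero $v\in\Lambda$ lies in $L_j\setminus L_{j-1}$ for some $j$, and then $|v|\ge\ell_j$ by the choice of $v_j$. The map $T$ scales each of $e_1,\dots,e_j$ by at least $2/\ell_j$. Hence $|Tv|\ge(2/\ell_j)|v|\ge2$.

**(b)** *The parallelepiped $P\subset L$ spanned by $Tv_1,\dots,Tv_k$ has $k$-dimensional volume at most $2^k$.* Indeed, the parallelepiped spanned by $v_1,\dots,v_k$ has volume at most $\ell_1\cdots\ell_k$, and $T$ multiplies volumes in $L$ by $2^k/(\ell_1\cdots\ell_k)$.

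**Step 2. Modulo $\Gamma$, the blocked points lie in one cylinder.** Let $D=B\cap L^\perp$. We have $L+B=L+D$. Also $L\subseteq\Gamma+P$, because $Tv_1,\dots,Tv_k$ belong to $\Gamma$ and form a basis of $L$. So if $x+L$ meets $\Lambda+B$, then
$$Tx\in T(\Lambda+L+B)\subseteq\Gamma+L+B\subseteq\Gamma+(P+D).$$
By (b), the cylinder $P+D$ has volume at most $2^k\kappa_{n-k}$. The point $Tx$ is uniformly distributed in a fundamental parallelepiped of $\Gamma$. Applying (1) to the indicator function of the cylinder gives
$$p\le\frac{2^k\kappa_{n-k}}{\det\Gamma}. \tag{2}$$

**Step 3. The determinant of $\Gamma$ is large.** If $y_1,\dots,y_N$ are $N\ge1$ points with mutual distances at least $2$, then
$$2N(N-1)\le\sum_{i<j}|y_i-y_j|^2=N\sum_i|y_i|^2-\Big|\sum_i y_i\Big|^2\le N\sum_i|y_i|^2 ,$$
that is, $\sum_i(2-|y_i|^2)\le2$. By (a), this applies to the points of any coset $x+\Gamma$ that lie in $\sqrt2B$. Thus the function $g(y)=\max(2-|y|^2,0)$ satisfies $\sum_{w\in\Gamma}g(x+w)\le2$ for every $x$. By (1),
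$$\det\Gamma\ \ge\ \frac12\int_0^{\sqrt2}(2-r^2)\,n\kappa_nr^{n-1}\,dr\ =\ \frac{2}{n+2}\,2^{n/2}\kappa_n\ \ge\ \frac{2^{n/2}\kappa_n}{n}. \tag{3}$$

**Step 4. Compare.** Since $k$ is even and $k<n$, we have $\kappa_{n-k}/\kappa_n\le\big(n/(2\pi)\big)^{k/2}$. Since $k<n/\log_2n+2$, we have $n^{k/2}<n\,2^{n/2}$. So (2) and (3) give
$$p\ \le\ n\,2^{-n/2}\Big(\frac{2n}{\pi}\Big)^{k/2}\ <\ n^2\Big(\frac2\pi\Big)^{k/2}.$$
The right side tends to $0$ because $k\ge n/\log_2 n$. This proves Henk's theorem.

For the explicit threshold, note that $n/(\log_2n)^2$ is increasing for $n\ge8$ and equals $512/81>6.25$ at $n=512$. Hence $k>6.25\log_2n$ for $n\ge512$. As $\log_2(\pi/2)>0.64$, it follows that $(\pi/2)^{k/2}>n^2$. $\qquad\blacksquare$

## 3. A remark on the constant

Henk's argument has some slack: when optimised, it gives free planes of dimension at least $c\,n/\log_2n$ for every fixed $c<1.198$ and large $n$. The proof above recovers this refinement from the same density bound.

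Let $\delta_n$ be the largest density of a lattice sphere packing in $\mathbb R^n$. Steps 1 and 2 hold for every $k$ with $1\le k<n$, and (a) gives $\det\Gamma\ge\kappa_n/\delta_n$. So for every even $k$ in this range, (2) yields
$$p\le\delta_n\,(2n/\pi)^{k/2}.$$
The Kabatiansky–Levenshtein bound [KaL] states that $\delta_n\le2^{-(0.599-o(1))n}$. If $0<c<1.198$ and $k$ is the least even integer with $k\ge c\,n/\log_2n$, then
$$p\le 2^{(c/2-0.599+o(1))n}\to0 .$$
This remark is not used in Section 2.
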